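\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\ev}{\mathsf{even}}
\newcommand{\od}{\mathsf{odd}}
\newcommand{\gr}[1]{#1^{\mathsf g}}
\newcommand{\qr}[1]{#1^{\scriptscriptstyle\square}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gn}{gn}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\pole}{pole}
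\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{proj\,dim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{chunk}[Theorem]{}
\numberwithin{equation}{Theorem}

\begin{document}

\title[Even and odd Betti polynomials]{Even and odd Betti polynomials \\ over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti numbers of a finite module over a complete intersection are eventually given by two polynomials, one for each parity. Avramov, Packauskas, and Walker, and Avramov, Seceleanu, and Yang, bounded the degree of their difference in terms of the quadratic relations of the ring. We extend that bound to modules of finite complete intersection dimension over arbitrary local rings. We prove that it is attained over \emph{every} complete intersection, which answers two questions of Avramov, Seceleanu, and Yang. For strict complete intersections it is the first in a family of inequalities, one for each degree. When such a ring is homogeneous or complete, we show that these inequalities determine, up to positive multiples, all the pairs of Betti polynomials that occur.
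\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(R,\fm,k)$ be a commutative noetherian local ring, $M$ a finite $R$-module, and $\beta^R_i(M)$ the rank of the $i$th module in its minimal free resolution.

When $R$ is a complete intersection, or \emph{c.i.}, Gulliksen \cite{Gu1} produced \emph{Betti polynomials} $\beta^M_\ev,\beta^M_\od\in\QQ[x]$, whose values at large even, respectively odd, integers $i$ are the numbers $\beta^R_i(M)$. Avramov \cite{Av1} proved that they have the same leading term. This paper is about how far apart they can be over a given ring.

Avramov, Seceleanu, and Yang \cite{ASY} measure the gap by the \emph{granularity}
\[
\gn_R(M):=\deg(\beta^M_\ev-\beta^M_\od)+1\,,\quad\text{where}\quad \deg 0:=-1\,.
\]
Let $\qr R$ be the graded algebra defined by the quadratic relations of the associated graded ring $\gr R$, and put
\[
n(R):=\codim R-\codim \qr R=\dim \qr R-\dim R\,.
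\]
The main theorem of \cite{ASY}, proved in full first by Avramov, Packauskas, and Walker \cite{APW}, states that $\gn_R(M)\le\max\{n(R)-1,0\}$ holds when $R$ is c.i. The case $n(R)=0$ goes back to \cite{Av2}.

Our first result needs no hypothesis on the ring. It applies to modules of finite complete intersection dimension, or \emph{CI-dimension}, a class introduced in \cite{AGP} that contains all finite modules over c.i.\ rings.

\begin{Theorem}[Theorem \ref{thm:bound}]\label{thm:bound-I}
Over any local ring $R$, each finite module $M$ of finite CI-dimension satisfies
\[
\gn_R(M)\le\max\{n(R)-1\,,\,0\}\,.
\]
\end{Theorem}

For each admissible value of $(\codim R,\codim\qr R)$, a c.i.\ ring over which equality occurs is constructed in \cite{ASY}. That paper also finds a module of positive granularity over each c.i.\ ring with $n(R)\ge2$ that is homogeneous, or has codimension at most $4$ and algebraically closed residue field. It asks whether such modules exist for all c.i.\ rings with $n(R)\ge2$, and whether the bound is always reached; see \cite[Question 1.5]{ASY}. Both answers are positive.

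\begin{Theorem}[Theorem \ref{thm:attained}]\label{thm:attained-I}
Over any c.i.\ local ring $R$ the granularities of finite modules are exactly the integers $g$ with $0\le g\le\max\{n(R)-1,0\}$. Each one is the granularity of a module annihilated by $\fm^2$.
\end{Theorem}

One may then ask for the Betti polynomials themselves. Following Boij--S\"oderberg theory, we study them up to positive multiples.

A c.i.\ ring is \emph{strict} if $\gr R$ is a graded complete intersection; homogeneous c.i.\ rings have this property. The \emph{type} of a strict c.i.\ ring is the list $e_1\ge\dots\ge e_c\ge2$ of the degrees of the relations of $\gr R$. For each integer $e\ge2$ set
\[
\theta_e:=1-\frac2e\qquad\text{and}\qquad n_e:=\big|\{j\mid e_j>e\}\big|\,.
\]

\begin{Theorem}[Theorems \ref{thm:necessary} and \ref{thm:sufficient}]\label{thm:cone-I}
Let $R$ be a strict c.i.\ ring of type $(e_1,\dots,e_c)$ that is a residue ring of a regular local ring.

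A nonzero pair $(p_0,p_1)\in\QQ[x]^2$ is a positive rational multiple of $(\beta^M_\ev,\beta^M_\od)$ for some finite $R$-module $M$ if and only if the following conditions hold.
\begin{enumerate}[\quad\rm(a)]
\item $p_0$ and $p_1$ have the same leading term $bx^{r-1}$, with $b>0$ and $1\le r\le c$.
\item For $e:=e_r$, each one of the polynomials
\[
p_0(x+\theta_e)-p_1(x)\qquad\text{and}\qquad p_1(x+\theta_e)-p_0(x)
\]
is zero, or has positive leading coefficient, or has degree at most $n_e-2$.
\end{enumerate}
Betti polynomials satisfy the condition in {\rm(b)} for every integer $e\ge2$.
\end{Theorem}

As $\theta_2=0$ and $n_2=n(R)$, the case $e=2$ of the last assertion is the bound on granularity. The cases $e\ge3$ carry information even when $R$ has no quadratic relations. For instance, they give a sharp bound on the coefficient of $x^{r-2}$ in $\beta^M_\ev-\beta^M_\od$; see Corollary \ref{cor:pairs}.

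Two earlier results are close to Theorem \ref{thm:cone-I}. The eventual monotonicity of Betti sequences \cite[\S7]{AGP} corresponds to the limiting value $\theta=1$. Berkesch, Erman, Kummini, and Sam \cite{BEKS} classified Betti sequences up to multiples over regular local rings. Over hypersurfaces they conjectured a description that depends on the degree of the relation, and proved that its inequalities are necessary. We consider only the tails of Betti sequences, but in all codimensions.

The proof of Theorem \ref{thm:bound-I} uses linear parts of resolutions, as in Herzog and Iyengar \cite{HI}, and differs from the induction in \cite{ASY}. We know \cite{APW} only from its announcement, so for c.i.\ rings our argument may overlap with the one given there. Theorem \ref{thm:attained-I} rests on Sj\"odin's presentation of $\Ext_R(k,k)$ and on a variant of the Bernstein--Gelfand--Gelfand complex; cf.\ \cite{EFS}. Classes in $\Ext_R(k,k)$ were also used by Iyengar and Walker \cite{IW} to build complexes with unexpected Betti numbers. The modules in Theorem \ref{thm:cone-I} are made from the matrix roots of forms due to Backelin and Herzog \cite{BH}; see also \cite{HUB}.

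We do not obtain a classification for rings that are not strict. Example \ref{ex:nonstrict} shows that a basic consequence of Theorem \ref{thm:cone-I} fails for them. It leaves the following problem.

\begin{Question}
Given a c.i.\ ring $R$ that is not strict and an integer $r$, what is the largest granularity of an $R$-module of complexity $r$?
\end{Question}

\section{Betti polynomials and cohomology operators}

Here we fix notation and state the known results on which the proofs depend. Local rings are noetherian, $\ell$ stands for length, and powers of an ideal with non-positive exponents are equal to the unit ideal.

\begin{chunk}\label{ch:poincare}
The Poincar\'e series of $M$ is $P^R_M:=\sum_i\beta^R_i(M)z^i$. We write $\pole_a(p)$ for the order of the pole at $a$ of a rational function $p$; it is negative when $p(a)=0$.

If $(1-z^2)^cP^R_M$ is a polynomial for some $c$, then Betti polynomials exist, and partial fractions give
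\[
\gn_R(M)=\max\{\pole_{-1}(P^R_M)\,,\,0\}\,.
\]
The \emph{complexity} $\cx_R(M)$ is one more than the larger degree of the Betti polynomials. The first syzygy of $M$ has Betti polynomials $\big(\beta^M_\od(x+1),\beta^M_\ev(x+1)\big)$.

Betti numbers are preserved by flat local base change, and by factoring out a sequence that is regular on both $R$ and $M$.
\end{chunk}

\begin{chunk}\label{ch:quadratic}
The algebra $\qr R$ is the quotient of $\Sym_k(\fm/\fm^2)$ by the ideal generated by the quadrics that vanish in $\gr R$. Thus it maps onto every standard graded $k$-algebra that agrees with $\gr R$ in degrees at most $2$.

For a graded module $B$ with components of finite length, put $H_B(t):=\sum_j\ell(B_j)t^j$. If $B\ne0$ is finite over a standard graded algebra over an artinian local ring, then $H_B$ is rational and $\pole_1(H_B)=\dim B$.
\end{chunk}

\begin{chunk}\label{ch:operators}
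Let $R=Q/(f_1,\dots,f_c)$, where $Q$ is local and $f_1,\dots,f_c$ is $Q$-regular. Lift a minimal $R$-free resolution $(F,\partial)$ of $M$ to a sequence $(\wt F,\wt\partial)$ of maps of free $Q$-modules, and write
\[
\wt\partial^{\,2}=\sum_{j=1}^cf_j\wt t_j\,.
\]
The maps $t_j:=R\otimes_Q\wt t_j$ are chain maps of degree $-2$. For every $R$-module $L$ they induce commuting operators $\chi_j$ on $\Ext_R(M,L)$ and on $\Tor^R(M,L)$, which do not depend on the choices made; see \cite[\S1]{Ei}.

If $\pd_QM$ is finite and $L$ is a finite module, then $\Ext_R(M,L)$ is finite over $R[\chi_1,\dots,\chi_c]$. On $\Ext_R(M,k)$ the operators act through Yoneda products with elements of $\Ext_R(k,k)$. See \cite[Theorem 3.1]{Gu1}, and \cite{AS} for the last assertion and for the comparison of the various constructions of operators.
\end{chunk}

\begin{chunk}\label{ch:CI}
The module $M$ has \emph{finite CI-dimension} if there are a flat local map $R\to R'$ and a presentation $R'=Q/(f_1,\dots,f_c)$ as in \ref{ch:operators}, such that $\pd_Q(R'\otimes_RM)$ is finite. Then $(1-z^2)^cP^R_M$ is a polynomial, by \ref{ch:operators}.

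When $R$ is c.i., every finite module has this property. Its Betti polynomials have equal leading terms and degrees less than $\codim R$; see \cite[4.1]{Av1}. Tate \cite{Ta} proved
\begin{equation}\label{eq:tate}
P^R_k=\frac{(1+z)^{\dim R}}{(1-z)^{\codim R}}\,.
\end{equation}
Conversely, if $\beta^R_i(k)$ is bounded by a polynomial in $i$, then $R$ is c.i.; see \cite{Gu2}.
\end{chunk}

\begin{chunk}\label{ch:strict}
Let $R=P/I$ be a strict c.i.\ ring of type $(e_1,\dots,e_c)$, with $(P,\fp,k)$ regular and $I\subseteq\fp^2$. Choose $f_j\in I$ of order $e_j$ whose initial forms generate $\Ker(\gr P\to\gr R)$. By Valabrega and Valla \cite{VV}, the sequence $f_1,\dots,f_c$ is $P$-regular and $I\cap\fp^N=\sum_j\fp^{N-e_j}f_j$ holds for all $N$. The relations on a regular sequence have coefficients in the ideal that it generates, so for $a_j\in P$ one has
\begin{equation}\label{eq:strict}
\sum_{j=1}^cf_ja_j\in\fp^N\implies a_j\in\fp^{N-e_j}+I\quad\text{for }1\le j\le c\,.
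\end{equation}
\end{chunk}

\section{The upper bound over arbitrary local rings}

This section is devoted to the following theorem.

\begin{Theorem}\label{thm:bound}
If $(R,\fm,k)$ is a local ring and $M$ is a finite $R$-module of finite CI-dimension, then $\gn_R(M)\le\max\{n(R)-1,0\}$.
\end{Theorem}

The proof is given in \ref{ch:pfbound}. One obstacle is that the flat map in \ref{ch:CI} may destroy quadratic relations, so $n(R')$ can exceed $n(R)$. We get around it by filtering $Q$ with the powers of a lifting of $\fm R'$.

\begin{Lemma}\label{lem:prepare}
For $M$ as in Theorem \emph{\ref{thm:bound}} there exist a flat local map $R\to(R',\fm',k')$, a presentation $R'=Q/(f_1,\dots,f_c)$ as in \emph{\ref{ch:operators}}, and an ideal $\fa$ of $Q$, with the following properties.
\begin{enumerate}[\rm(1)]
\item $R'/\fm R'$ is artinian, $\fa R'=\fm R'$, and $f_1,\dots,f_c\in\fa^2$.
\item For $M':=R'\otimes_RM$, the $k'[\chi_1,\dots,\chi_c]$-module $\Ext_{R'}(M',k')$ is finite.
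\item If $G:=\bigoplus_p\fa^p/\fa^{p+1}$ and $\overline G$ is its quotient by the classes of $f_1,\dots,f_c$ in $G_2$, then $\dim G=\dim R+c$ and $\dim\overline G\le\dim\qr R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Start from $R\to R'=Q/\fb$ as in \ref{ch:CI}. Localizing $R'$ at a minimal prime of $\fm R'$, and $Q$ at its preimage, we may assume that $R'/\fm R'$ is artinian. Let $\fq$ be the maximal ideal of $Q$, and let $\fa$ be generated by liftings of generators of $\fm R'$.

Choose a minimal generating set $f_1,\dots,f_s$ of $\fb$, such that $f_1,\dots,f_c$ lie in $\fa^2$ and span the image of $\fa^2\cap\fb$ in $\fb/\fq\fb$. It is a regular sequence in any order.

If $F$ is a minimal resolution of $M$, then the minimal resolution $R'\otimes_RF$ of $M'$ has a lifting $\wt\partial$ with entries in $\fa$. The entries of $\wt\partial^{\,2}$ lie in $\fa^2\cap\fb\subseteq(f_1,\dots,f_c)+\fq\fb$. Thus for $j>c$ we may take $\wt t_j$ with entries in $\fq$, and then $\chi_j$ annihilates $\Ext_{R'}(M',k')$. By \ref{ch:operators}, this module is finite over $k'[\chi_1,\dots,\chi_c]$. Replacing $Q$ with $Q/(f_{c+1},\dots,f_s)$ does not change $\chi_1,\dots,\chi_c$, and yields (1) and (2).

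Now $\fa$ is the preimage of $\fm R'$, so it is primary to the maximal ideal. This gives $\dim G=\dim Q=\dim R'+c=\dim R+c$. For $p\le2$ one has
\[
\overline G_p=\fm^pR'/\fm^{p+1}R'\cong(\fm^p/\fm^{p+1})\otimes_kG_0\,,
\]
where the isomorphism comes from flatness. Therefore $\overline G\otimes_{G_0}k'$ is a residue ring of $\qr R\otimes_kk'$; see \ref{ch:quadratic}. It has the same dimension as $\overline G$, because $G_0$ is artinian.
\end{proof}

\begin{chunk}\label{ch:filtered}
Keep the notation of Lemma \ref{lem:prepare} and put $\beta_i:=\beta^R_i(M)$. Let $K$ be the Koszul DG algebra over $Q$ on $\omega_1,\dots,\omega_c$, with $\partial\omega_j=f_j$.

Killing cycles minimally, one degree at a time, produces a quasi-isomorphism $X\to M'$ of DG $K$-modules with the following properties. As a graded $K$-module $X=K\otimes_QV$, where each $V_i$ is a finite free $Q$-module and $V_i=0$ for $i<0$; moreover, $\partial(V)\subseteq\fq V+K_{\ge1}V$. (Resolutions of this shape also arise from the higher CI operators of \cite{EPS}.)

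Since $K\to R'$ is a quasi-isomorphism, $R'\otimes_KX$ is a minimal $R'$-free resolution of $M'$. It is isomorphic to $R'\otimes_RF$, so $V_i$ has rank $\beta_i$ and for $v\in V$ we have
\[
\partial v\equiv\partial_0(v)+\sum_{j=1}^c\omega_j\tau_j(v)\pmod{K_{\ge2}V}\,,
\quad\text{with }\partial_0(v)\in\fa V\text{ and }\tau_j(v)\in V\,.
\]
From $\partial^2=0$ we get $\partial_0^2=-\sum_jf_j\tau_j$. Thus $-\tau_j$ induces the operator $\chi_j$.

For $p\in\ZZ$ set
\[
X^p:=\bigoplus_{i,l}\fa^{\,p-i-2l}K_lV_i\,.
\]
One has $\partial(K_l)\subseteq\fa^2K_{l-1}$ and $\partial(V_i)\subseteq\fa V_{i-1}+\sum_{l\ge1}K_lV_{i-1-l}$, so each $X^p$ is a subcomplex. The associated graded object $\gr X:=\bigoplus_pX^p/X^{p+1}$ is a complex of finite graded free $G$-modules, with
\begin{equation}\label{eq:terms}
\gr X_h=\bigoplus_{i+l=h}G(-i-2l)^{\beta_i\binom cl}\,.
\end{equation}
\end{chunk}

\begin{Lemma}\label{lem:finite}
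Each $\mathrm H_h(\gr X)$ is a finite $\overline G$-module, and it is zero for $h\gg0$.
\end{Lemma}

\begin{proof}
Multiplication by $\omega_j$ sends $X^p$ into $X^{p+2}$. It induces on $\gr X$ a null-homotopy for the class of $f_j$ in $G_2$, which gives the first assertion.

The complex $\gr X\otimes_Gk'$ is $K\otimes_QV\otimes_Qk'$ with differential $\kappa v\mapsto\pm\sum_j\kappa\omega_j\tau_j(v)$. Up to signs and regrading, its $k'$-dual is the Koszul complex of $\chi_1,\dots,\chi_c$ on $\Ext_{R'}(M',k')$. By Lemma \ref{lem:prepare}(2), the total homology has finite rank.

A bounded below complex of finite graded free $G$-modules is the direct sum of a contractible complex and a minimal one. By what we just proved, the minimal summand of $\gr X$ is bounded.
\end{proof}

\begin{chunk}\label{ch:pfbound}
\emph{Proof of Theorem \emph{\ref{thm:bound}}.}
Let $\mathcal A:=\bigoplus_{p\in\ZZ}\fa^p$ be the extended Rees algebra and $u$ its canonical element of degree $-1$. Then $\CX:=\bigoplus_pX^p$ is a complex of finite graded free $\mathcal A$-modules, and there is an exact sequence
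\[
0\to\CX(1)\xrightarrow{\ u\ }\CX\to\gr X\to0\,.
\]
With $\CH_h:=\mathrm H_h(\CX)$, it yields exact sequences
\begin{equation}\label{eq:les}
0\to\CH_h/u\CH_h\to\mathrm H_h(\gr X)\to(0:_{\CH_{h-1}}u)(1)\to0\,.
\end{equation}

Let $\CT_h\subseteq\CH_h$ be the submodule of elements annihilated by some power of $u$. In degree $p$ it is the kernel of $\mathrm H_h(X^p)\to\mathrm H_h(X)$. Hence $\CT_h=\CH_h$ for $h>0$, and $\CH_0/\CT_0\cong\bigoplus_p\fa^pM'$.

As $u$ is regular on $\CH_h/\CT_h$, the module $\CT_h/u\CT_h$ embeds into $\CH_h/u\CH_h$, and so into $\mathrm H_h(\gr X)$. The finite $\mathcal A$-module $\CT_h$ is killed by a power of $u$, so it has a finite filtration by quotients of shifts of $\CT_h/u\CT_h$. Lemmas \ref{lem:finite} and \ref{lem:prepare}(3) now show that $\CT_h=0$ for $h\gg0$, and that $H_{\CT_h}$ is a rational function with
\[
\pole_1(H_{\CT_h})\le\dim\overline G\le\dim\qr R\,.
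\]

Multiplication by $u$ on $\CT_h$ gives
\[
H_{\CT_h/u\CT_h}-t^{-1}H_{(0:_{\CT_h}u)}=(1-t^{-1})H_{\CT_h}\,.
\]
Put $B:=\bigoplus_p\fa^pM'/\fa^{p+1}M'$. Computing the Euler characteristic of $\gr X$ in each internal degree, once from \eqref{eq:terms} and once from \eqref{eq:les}, we obtain
\[
(1-t^2)^c\,H_G(t)\,P^R_M(-t)=H_B(t)+(1-t^{-1})\sum_h(-1)^hH_{\CT_h}(t)\,.
\]
At $t=1$ the function $(1-t^2)^cH_G(t)$ has a pole of order exactly $\dim R$, by Lemma \ref{lem:prepare}(3), and $H_B$ has one of order at most $\dim R$. It follows that
\[
\dim R+\pole_{-1}(P^R_M)\le\max\{\dim R\,,\,\dim\qr R-1\}\,.
\]
In view of \ref{ch:poincare}, this is the desired inequality. \qed
\end{chunk}

\section{The upper bound is always attained}\label{S:attained}

In this section $(R,\fm,k)$ is a c.i.\ ring of codimension $c$. There is no restriction on $k$.

\begin{Theorem}\label{thm:attained}
Let $B\ne0$ be a finite graded $\qr R$-module. For $j\gg0$ there is an exact sequence of $R$-modules $0\to B_{j+1}\to M\to B_j\to0$ with
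\[
\gn_R(M)=\max\{\dim B-\dim R-1\,,\,0\}\,.
\]
Consequently, the granularities of finite $R$-modules are the integers from $0$ to $\max\{n(R)-1,0\}$, and all of them occur for modules with $\fm^2M=0$.
\end{Theorem}

The proof, in \ref{ch:pfattained}, uses the structure of the Yoneda algebra $C:=\Ext_R(k,k)$.

\begin{chunk}\label{ch:sjodin}
Write $\widehat R=P/(f_1,\dots,f_c)$ with $(P,\fp,k)$ regular and $f_j\in\fp^2$, and let $\qr f_j$ be the class of $f_j$ in $\fp^2/\fp^3$. If $x_1,\dots,x_d$ is a basis of $\fp/\fp^2=\fm/\fm^2$, then
\[
\qr R=k[x_1,\dots,x_d]/(\qr f_1,\dots,\qr f_c)\,.
\]
Let $\xi_1,\dots,\xi_d$ be the dual basis of $C^1$. By Sj\"odin \cite{Sj} (see also \cite[\S10.2]{Av3}), the algebra $C$ is generated by the $\xi_i$ and by central elements $\chi_1,\dots,\chi_c$ of degree $2$, subject to the relations expressed by the equality
\begin{equation}\label{eq:sjodin}
\sum_{i,l}\xi_i\xi_l\otimes x_ix_l=\sum_j\chi_j\otimes\qr f_j
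\quad\text{in}\quad C^2\otimes_kk[x_1,\dots,x_d]_2\,.
\end{equation}
Together with \eqref{eq:tate}, this shows that $C$ is a finite free module over the polynomial ring $S:=k[\chi_1,\dots,\chi_c]$, and that $C\otimes_Sk$ is the exterior algebra $\Lambda$ on $C^1$.
\end{chunk}

\begin{Lemma}\label{lem:bgg}
For a finite graded $\qr R$-module $B$ put $L_j:=C(-j)\otimes_k\Hom_k(B_j,k)$. The maps
\[
\partial\colon L_{j+1}\to L_j\,,\qquad \partial(\gamma\otimes\varphi):=\sum_i\gamma\xi_i\otimes(\varphi\circ x_i)
\]
define a complex $L$ of graded left $C$-modules, with $\mathrm H_j(L)=0$ for $j\gg0$.
\end{Lemma}

\begin{proof}
The quadrics $\qr f_j$ annihilate $B$, so \eqref{eq:sjodin} gives $\partial^2=0$. Thus $L$ is a bounded below complex of finite graded free $S$-modules.

The $k$-dual of $L\otimes_Sk=\Lambda\otimes_k\Hom_k(B,k)$ is, after regrading, the Koszul complex of $x_1,\dots,x_d$ on $B$. Its total homology has finite rank. Hence the minimal summand of the complex of $S$-modules $L$ is bounded.
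\end{proof}

\begin{chunk}\label{ch:pfattained}
\emph{Proof of Theorem \emph{\ref{thm:attained}}.}
Put $b_i:=\rank_kB_i$ and fix $j$ such that $\mathrm H_i(L)=0$ for all $i>j$. View $B_j$ and $B_{j+1}$ as $R$-modules through $R\to k$. Let $M$ be the extension with class
\[
\sum_i\xi_i\otimes x_i\in C^1\otimes_k\Hom_k(B_j,B_{j+1})=\Ext^1_R(B_j,B_{j+1})\,.
\]
Clearly $\fm^2M=0$. The connecting maps
\[
\delta^i\colon\Ext^i_R(B_{j+1},k)\to\Ext^{i+1}_R(B_j,k)
\]
are Yoneda products with that class. Up to sign, they are the homogeneous components of $\partial\colon L_{j+1}\to L_j$. The cohomology exact sequence gives
\[
P^R_M=(b_j+b_{j+1})P^R_k-(1+z)\sum_i\rank_k(\delta^i)z^i\,.
\]
By the choice of $j$, the complex $\cdots\to L_{j+2}\to L_{j+1}$ resolves the image of $L_{j+1}\to L_j$. With $h(t):=\sum_{i\ge0}b_{j+1+i}t^i$ we therefore have $\sum_i\rank_k(\delta^i)z^i=h(-z)P^R_k$. Now \eqref{eq:tate} yields
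\[
P^R_M=\frac{(1+z)^{\dim R}}{(1-z)^c}\big(b_j+b_{j+1}-(1+z)\,h(-z)\big)\,.
\]
If $\dim B=0$, then $h$ is a polynomial; otherwise, $\pole_1(h)=\dim B$. In both cases the formula for $\gn_R(M)$ follows from \ref{ch:poincare}.

The ring $\qr R$ has graded residue rings $B$ of every dimension from $0$ to $\dim\qr R$, so all the values listed in the theorem occur. Theorem \ref{thm:bound} excludes the others. \qed
\end{chunk}

The next result removes the additional hypotheses from \cite[Theorem 1.4]{ASY}.

\begin{Corollary}
For an arbitrary local ring $(R,\fm,k)$ the following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item Every finite $R$-module has an eventually polynomial Betti sequence.
\item Every finite $R/\fm^2$-module has an eventually polynomial Betti sequence over $R$.
\item $R$ is c.i.\ and $\codim R\le\codim\qr R+1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
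Condition (ii), applied to $k$, shows that $R$ is c.i.; see \ref{ch:CI}. Now all the implications follow from Theorem \ref{thm:attained}.
\end{proof}

\section{Inequalities between Betti polynomials}

We turn to strict c.i.\ rings. Together with \ref{ch:CI}, the next theorem gives the necessity of the conditions in Theorem \ref{thm:cone-I}.

\begin{Theorem}\label{thm:necessary}
Let $R$ be a strict c.i.\ ring, $M$ a finite $R$-module, and $e\ge2$ an integer. If one of the polynomials
\[
\beta^M_\od(x+\theta_e)-\beta^M_\ev(x)\qquad\text{and}\qquad\beta^M_\ev(x+\theta_e)-\beta^M_\od(x)
\]
is nonzero and has negative leading coefficient, then its degree is at most $n_e-2$.
\end{Theorem}

The proof, in \ref{ch:pfnecessary}, is a count of lengths in the style of Golod and Shafarevich. It depends on the following lemma, which says that syzygies satisfy the Artin--Rees property with exponent $e-1$ up to a controlled error. For uniform Artin--Rees bounds over general local rings, see \cite{AHS}.

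\begin{Lemma}\label{lem:AR}
Assume, in addition, that $R$ is artinian. For $i\ge1$ and $N\in\ZZ$ let $\varepsilon_i(N)$ be the length of the image of the natural map
\[
\Tor^R_i(M,R/\fm^N)\to\Tor^R_i(M,R/\fm^{N-e+1})\,.
\]
Then $\sum_{i,N}\varepsilon_i(N)t^i=O\big((1-t)^{-n_e}\big)$ as $t\to1^-$.
\end{Lemma}

\begin{proof}
One has $\varepsilon_i(N)=0$ if $N\le0$ or $\fm^N=0$, so it suffices to treat one value of $N$ at a time. We use the notation of \ref{ch:strict}, and that of \ref{ch:operators} with $Q=P$.

A class in $\Tor^R_i(M,R/\fm^N)$ is represented by an element $v\in\wt F_i$ with
\[
\wt\partial v=\sum_jf_jw_j+w\,,\quad\text{where } w_j\in\wt F_{i-1}\text{ and }w\in\fp^N\wt F_{i-1}\,.
\]
Applying $\wt\partial$, whose entries lie in $\fp$, we get
\[
\sum_jf_j\big(\wt t_jv-\wt\partial w_j\big)=\wt\partial w\in\fp^{N+1}\wt F_{i-2}\,.
\]
By \eqref{eq:strict}, the element $\wt t_jv-\wt\partial w_j$ lies in $(\fp^{N+1-e_j}+I)\wt F_{i-2}$. For $j>n_e$ we have $e_j\le e$. Therefore, with $L:=R/\fm^{N-e+1}$, the image of our class in $\Tor^R_i(M,L)$ is annihilated by all $\chi_j$ with $j>n_e$.

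The ring $R$ is self-injective, so $\Hom_R(-,R)$ preserves lengths. It turns $\Tor^R(M,L)$ into $E:=\Ext_R(M,\Hom_R(L,R))$, and the common kernel of those operators into $E/\sum_{j>n_e}\chi_jE$. By \ref{ch:operators}, the last module is finite over $R[\chi_1,\dots,\chi_{n_e}]$. Its Hilbert series thus has a pole of order at most $n_e$ at $1$.
\end{proof}

\begin{chunk}\label{ch:pfnecessary}
\emph{Proof of Theorem \emph{\ref{thm:necessary}}.}
Passing to the first syzygy interchanges the two polynomials, up to a translation of $x$; see \ref{ch:poincare}. So it suffices to treat
\[
D(x):=\beta^M_\od(x+\theta_e)-\beta^M_\ev(x)\,.
\]

We first reduce to the artinian case. Passing to $R[y]_{\fm[y]}$, we may assume that $k$ is infinite. Replacing $M$ with an even syzygy only translates $D$, so we may assume that $M$ is maximal Cohen--Macaulay. Choose $\dim R$ elements of $\fm$ whose initial forms are linear and form a $\gr R$-regular sequence. They are regular on $R$ and on $M$, and the residue ring is strict of the same type, by \cite{VV}. Factoring them out, we may assume that $R$ is artinian.

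Let $F$ be a minimal resolution of $M$, let $Z_i$ be the $i$th syzygy, and put $\beta_i:=\beta^R_i(M)$. For a finite module $L$ and $N\in\ZZ$ set $\lambda_L(N):=\ell(L/\fm^NL)$. For $i\ge1$ put $Y_i(N):=Z_i\cap\fm^NF_{i-1}$. The exact sequence $0\to Z_i\to F_{i-1}\to Z_{i-1}\to0$ gives
\[
\beta_{i-1}\lambda_R(N)=\lambda_{Z_{i-1}}(N)+\ell\big(Z_i/Y_i(N)\big)
\quad\text{and}\quad
\Tor^R_i(M,R/\fm^N)\cong Y_i(N)/\fm^NZ_i\,.
\]
The isomorphism shows that the image of $Y_i(N)$ in $Z_i/\fm^{N-e+1}Z_i$ has length $\varepsilon_i(N)$. Minimality gives $\fm^{N-1}Z_i\subseteq Y_i(N)$. Hence
\[
\lambda_{Z_i}(N-e+1)-\varepsilon_i(N)\le\ell\big(Z_i/Y_i(N)\big)\le\lambda_{Z_i}(N-1)\,.
\]
We use the upper estimate for odd syzygies and the lower one for even syzygies:
\begin{align*}
\beta_{2i}\lambda_R(N)&\le\lambda_{Z_{2i}}(N)+\lambda_{Z_{2i+1}}(N-1)\,,\\
\beta_{2i+1}\lambda_R(N-1)&\ge\lambda_{Z_{2i+1}}(N-1)+\lambda_{Z_{2i+2}}(N-e)-\varepsilon_{2i+2}(N-1)\,.
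\end{align*}

Fix $t\in(0,1)$. Subtract the second inequality from the first, multiply by $t^{N+ei}$, and sum over $i\ge0$ and $N\in\ZZ$. All series converge absolutely, because $\lambda_{Z_i}(N)\le\beta_i\ell(R)$. The terms involving $Z_{2i}$ with $i\ge1$ cancel, and what remains is
\[
\Phi(t)\sum_N\lambda_R(N)t^N\le\sum_N\lambda_M(N)t^N+\sum_{i,N}\varepsilon_{2i+2}(N-1)t^{N+ei}\,,
\]
where
\[
\Phi(t):=\sum_{i\ge0}\big(\beta_{2i}t^{ei}-\beta_{2i+1}t^{ei+1}\big)\,.
\]
As $t\to1^-$, the function $(1-t)\sum_N\lambda_L(N)t^N$ tends to $\ell(L)$. By Lemma \ref{lem:AR}, there is then a constant $\gamma$ such that for $t$ close to $1$ one has
\begin{equation}\label{eq:Phi}
\Phi(t)\le\gamma\big(1+(1-t)^{1-n_e}\big)\,.
\end{equation}

It remains to relate $\Phi$ to $D$. Put $t=\exp(-s)$. For every polynomial $p$ and integer $a$, as $s\to0^+$ one has
\[
\sum_{i\ge0}p(ei+a)\,t^{ei+a}=\frac1e\int_0^\infty p(y)\exp(-sy)\,dy+O(1)\,.
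\]
Indeed, for $p=1$ the sum and the integral term differ by a function analytic at $s=0$, and differentiation in $s$ gives the formula for $p=y^m$. If $y=ei$, then $2i=2y/e$; if $y=ei+1$, then $2i+1=2y/e+\theta_e$. Therefore
\[
\Phi(t)=-\frac1e\int_0^\infty D(2y/e)\exp(-sy)\,dy+O(1)\,.
\]
If $D$ has degree $m\ge0$ and negative leading coefficient, then $\Phi(t)$ is asymptotic to a positive multiple of $(1-t)^{-m-1}$. Now \eqref{eq:Phi} forces $m+1\le n_e-1$. \qed
\end{chunk}

\section{The inequalities are sufficient}

In this section $R=P/(f_1,\dots,f_c)$ is a strict c.i.\ ring, presented as in \ref{ch:strict}. We call a pair of polynomials \emph{realizable} if it is a positive rational multiple of $(\beta^M_\ev,\beta^M_\od)$ for some finite $R$-module $M$. Direct sums of modules show that sums of realizable pairs are realizable.

\begin{Theorem}\label{thm:sufficient}
Every pair that satisfies conditions {\rm(a)} and {\rm(b)} of Theorem \emph{\ref{thm:cone-I}} is realizable.
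\end{Theorem}

In \ref{ch:pfsufficient} we write each such pair as a sum of at most two of the pairs constructed in Proposition \ref{prop:blocks}. That construction has two ingredients. The first is due to Backelin and Herzog \cite{BH}; we recall it in a form that is valid in all characteristics.

\begin{chunk}\label{ch:roots}
For integers $e\ge2$ and $s\ge1$ there is a square matrix $A$ of linear forms over $\ZZ[X_{li}\mid1\le l\le s,\ 1\le i\le e]$, such that $A^e$ is the scalar matrix $\sum_lX_{l1}\cdots X_{le}$.

Indeed, let $\zeta$ be a primitive complex $e$th root of unity. On the free $\ZZ[\zeta][X]$-module with basis $\{v_i\}_{i\in\ZZ/e}$ define $A_lv_i:=X_{li}v_{i+1}$ and $\Delta v_i:=\zeta^iv_i$. The operators
\[
B_l:=\Delta^{\otimes(l-1)}\otimes A_l\otimes1^{\otimes(s-l)}
\]
satisfy $B_l^e=X_{l1}\cdots X_{le}$, and $B_{l'}B_l=\zeta B_lB_{l'}$ for $l<l'$. The $q$-binomial theorem gives $(\sum_lB_l)^e=\sum_lB_l^e$. Since $\ZZ[\zeta]$ is a finite free $\ZZ$-module, we may take for $A$ a matrix of $\sum_lB_l$ over $\ZZ[X]$.
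\end{chunk}

The second ingredient is a supply of Hilbert polynomials.

\begin{Lemma}\label{lem:hilbert}
Let $h\in\QQ[x]$ have degree $r-1\ge0$ and positive leading coefficient. There is a finite graded module $V$ over $T:=\ZZ[y_1,\dots,y_r]$, with $\ZZ$-free components, such that $\rank_\ZZ V_i$ is given for $i\gg0$ by a positive multiple of $h$.
\end{Lemma}

\begin{proof}
In the space of real polynomials of degree less than $r$, let $\Gamma$ be the convex cone generated by the Hilbert polynomials of such modules. It suffices to prove $h\in\Gamma$. Indeed, $h$ is then a non-negative combination of linearly independent generators, so the coefficients are rational, and a direct sum of modules does the job.

If $h\notin\Gamma$, then some linear form $\phi\ne0$ is non-negative on $\Gamma$ and has $\phi(h)\le0$. Let $p$ be the Hilbert polynomial of $T$. For each integer $a\ge1$, the module $T(a)$ and the kernel of $(y_1^a,\dots,y_r^a)\colon T^r\to T(a)$ have Hilbert polynomials $p(x+a)$ and $rp(x)-p(x+a)$. Thus
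\[
0\le\phi\big(p(x+a)\big)\le r\,\phi(p)\quad\text{for all }a\ge1\,.
\]
The middle term is a polynomial in $a$, so it is constant. The differences $p(x+a)-p(x)$ span the polynomials of degree less than $r-1$, so $\phi$ vanishes on them. Since $\phi\ne0$ and $\phi(p)\ge0$, we get $\phi(p)>0$. This implies $\phi(h)>0$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:blocks}
Let $r$ and $e$ be integers with $1\le r\le c$ and $2\le e\le e_r$. If $h\in\QQ[x]$ has degree $r-1$ and positive leading coefficient, then the pairs
\[
\big(h(x+\theta_e),\,h(x)\big)\qquad\text{and}\qquad\big(h(x),\,h(x+\theta_e)\big)
\]
are realizable.
\end{Proposition}

\begin{proof}
The elements $f_1,\dots,f_r$ lie in $\fp^e$. Hence $W:=\sum_{j=1}^ry_j^ef_j$ is a sum of products of $e$ factors from $\fp y_1+\dots+\fp y_r$. Specializing \ref{ch:roots}, we obtain an $m\times m$ matrix $A$ with entries in $\fp y_1+\dots+\fp y_r$ and $A^e=W$.

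By Lemma \ref{lem:hilbert}, there is a module $V$ whose Hilbert polynomial $v(x)$ is a positive multiple of $h(2x/e+\theta_e)$. On the finite graded $R[y_1,\dots,y_r]$-module $E:=(R\otimes_\ZZ V)^m$ the matrix $A$ acts with degree one, and $A^e=0$.

We claim that $\Ker A/\Image A^{e-1}$ and $\Ker A^{e-1}/\Image A$ vanish in high degrees. As these modules are finite, it suffices to show that they vanish after inverting $y_j$, for each $j\le r$. Put
\[
Q_j:=P/(f_i\mid i\ne j)\qquad\text{and}\qquad Y:=(Q_j\otimes_\ZZ V)^m[y_j^{-1}]\,.
\]
The element $f_j$ is regular on $Q_j$, and hence on $Y$, because $V$ is $\ZZ$-free. On $Y$ we have $A^e=y_j^ef_j$, so $A$ is injective and $E[y_j^{-1}]=Y/A^eY$. On that quotient $\Ker A=\Image A^{e-1}$ and $\Ker A^{e-1}=\Image A$ hold, as claimed.

Consequently, for some $i_0$ the sequence of finite free $R$-modules
\[
E_{ei_0}\xrightarrow{A}E_{ei_0+1}\xrightarrow{A^{e-1}}E_{e(i_0+1)}\xrightarrow{A}E_{e(i_0+1)+1}\longrightarrow\cdots
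\]
is exact. Its maps have entries in $\fm$. Place $E_{ei}$ in cohomological degree $2i$, and continue the sequence to the left with a resolution by finite free modules of the kernel of the first map.

Since $R$ is Gorenstein, the $R$-dual of this doubly infinite exact complex is exact. The part of the dual in non-negative homological degrees is a free resolution of some finite module $M$, and it is minimal in high degrees. For $i\gg0$ we get $\beta^R_{2i}(M)=m\,v(ei)$ and $\beta^R_{2i+1}(M)=m\,v(ei+1)$; that is,
\[
\beta^M_\ev(x)=m\,v\Big(\frac{ex}2\Big)\qquad\text{and}\qquad\beta^M_\od(x)=m\,v\Big(\frac{e(x-\theta_e)}2\Big)\,.
\]
This realizes the first pair. For the second one, apply the construction to $h(x-1)$ and take the first syzygy.
\end{proof}

\begin{chunk}\label{ch:pfsufficient}
\emph{Proof of Theorem \emph{\ref{thm:sufficient}}.}
Put $e:=e_r$ and $\theta:=\theta_e$, and note that $n_e\le r-1$. By (a), the polynomials
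\[
D_0:=p_0(x+\theta)-p_1(x)\qquad\text{and}\qquad D_1:=p_1(x+\theta)-p_0(x)
\]
have degree at most $r-2$. The hypotheses, as well as the family of pairs in Proposition \ref{prop:blocks}, are symmetric in the two components. So there are three cases to consider.

\emph{Case 1: $D_0=0$.} The pair is $\big(p_0(x),p_0(x+\theta)\big)$, and Proposition \ref{prop:blocks} applies.

\emph{Case 2: $D_0$ has negative leading coefficient.} By (b), $\deg D_0\le n_e-2$. Put $\theta':=\theta_{e+1}>\theta$ and choose $g\in\QQ[x]$ with $g(x+\theta)-g(x+\theta')=D_0$. Then $g$ has positive leading coefficient and $\deg g\le n_e-1\le r-2$. Hence $h:=p_0-g$ has leading term $bx^{r-1}$, and
\[
(p_0,p_1)=\big(g(x),g(x+\theta')\big)+\big(h(x),h(x+\theta)\big)\,.
\]
Proposition \ref{prop:blocks} applies to the second summand. It also applies to the first one, with $e+1$ in place of $e$, because $e_j\ge e+1$ holds for $j\le n_e$.

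\emph{Case 3: $D_0$ and $D_1$ have positive leading coefficients.} Then $D_0\ne-D_1$, so $\theta>0$. Choose $g\in\QQ[x]$ with $g(x+2\theta)-g(x)=D_0$, and put $h(x):=p_0(x)-g(x+\theta)$. Substitution gives
\[
(p_0,p_1)=\big(g(x+\theta),g(x)\big)+\big(h(x),h(x+\theta)\big)
\quad\text{and}\quad h(x+2\theta)-h(x)=D_1\,.
\]
Thus $g$ and $h$ have positive leading coefficients and degrees at most $r-1$. Both summands are realizable, by Proposition \ref{prop:blocks}. \qed
\end{chunk}

\begin{Corollary}\label{cor:pairs}
Let $R$ be as in Theorem \emph{\ref{thm:cone-I}}.
\begin{enumerate}[\rm(1)]
\item The pairs $(\cx_R(M),\gn_R(M))$ of modules of infinite projective dimension are exactly the pairs $(r,g)$ with $0\le g<r\le c$ and $g\le\max\{n(R)-1,0\}$.
\item If $\beta^M_\ev$ has leading term $bx^{r-1}$ with $r\ge2$, then the coefficient $\delta$ of $x^{r-2}$ in $\beta^M_\ev-\beta^M_\od$ satisfies
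\[
|\delta|\le\Big(1-\frac2{e_r}\Big)(r-1)\,b\,.
\]
For each $r\in[2,c]$ equality holds for some module.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The conditions are necessary, by \ref{ch:CI} and Theorem \ref{thm:bound}. The pair $(x^{r-1},x^{r-1})$ is realizable, by Proposition \ref{prop:blocks} with $e=2$; this settles the case $g=0$. If $1\le g\le n(R)-1$, then $e_{g+1}\ge3$, so we may add to it the realizable pair $\big((x+\frac13)^g,x^g\big)$.

(2) For $e=e_r$, the coefficients of $x^{r-2}$ in the polynomials of Theorem \ref{thm:necessary} are $(r-1)\theta_eb\mp\delta$. They are non-negative, because $r-2>n_e-2$. Proposition \ref{prop:blocks} with $e=e_r$ provides modules for which equality holds.
\end{proof}

\section{Rings that are not strict}

By Corollary \ref{cor:pairs}(1), a ring as in Theorem \ref{thm:cone-I} with $n(R)\ge2$ has a module of complexity two and positive granularity. We show that without strictness the complexity of such modules may be forced to be arbitrarily large. The notation of \ref{ch:sjodin} is in force.

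\begin{Proposition}\label{prop:rank}
Let $R$ be a c.i.\ ring whose residue field is algebraically closed of characteristic other than $2$. If the quadric $\sum_jv_j\qr f_j$ has rank at least $2r-1$ for each nonzero $v\in k^c$, then $\cx_R(M)\le r$ implies $\gn_R(M)=0$.
\end{Proposition}

\begin{proof}
Put $U:=SC^1\subseteq C$. By \eqref{eq:sjodin}, the formulas $\mathsf q(\xi):=\xi^2$ and $\mathsf b(\xi,\eta):=\xi\eta+\eta\xi$ define a quadratic form on $U$, with values in $S$, and its polarization. Evaluation at $v\in k^c$ yields forms $\mathsf q_v$ and $\mathsf b_v$, and on $C^1$ one has $\mathsf q_v=\sum_jv_j\qr f_j$.

The $C$-module $\Ext_R(M,k)$ is finite over $S$, of dimension $\cx_R(M)$; see \ref{ch:operators} and \ref{ch:sjodin}. So it suffices to apply the following claim with $T=C^1$.

\emph{Claim.} Let $T\subseteq U$ be a $k$-subspace concentrated in one odd degree $a$. Let $E$ be a graded module over the subalgebra generated by $S$ and $T$, finite of dimension at most $r$ over $S$. If $\mathsf q_v$ has rank at least $2r-1$ on $T$ for every nonzero $v$ in the support $\Sigma\subseteq k^c$ of $E$, then $H_E$ has no pole at $-1$.

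We use induction on $r$. The claim is clear if $\dim E\le0$, so assume $\dim E\ge1$. The elements of $T$ that lie in the radical of $\mathsf b_v$ for some nonzero $v\in\Sigma$ form a set of codimension at least $(2r-1)-(r-1)>0$. Choose $\xi\in T$ outside this set, such that $\mathsf q(\xi)$ vanishes identically on no irreducible component of $\Sigma$.

The kernel $E'$ and the cokernel $E''$ of $\xi$ on $E$ are annihilated by $\mathsf q(\xi)$, so they have dimension at most $r-1$. Let $T'$ be the span of the elements
\[
\mathsf b(\xi,\eta)\eta'-\mathsf b(\xi,\eta')\eta\quad\text{with}\quad\eta,\eta'\in T\,.
\]
They have degree $3a$ and anticommute with $\xi$, so they act on $E'$ and $E''$. At each nonzero $v\in\Sigma$ their values span the hyperplane orthogonal to $\xi$ in the space of values of $T$. Hence $\mathsf q_v$ has rank at least $2r-3$ on $T'$.

By induction, $H_{E'}$ and $H_{E''}$ have no pole at $-1$. The claim follows, because $(1-t^a)H_E=H_{E''}-t^aH_{E'}$ and $a$ is odd.
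\end{proof}

\begin{Example}\label{ex:nonstrict}
Given integers $r\ge1$ and $n\ge2$, choose $q\ge2r$ so large that $c:=q+n$ satisfies $c\le\binom{q-2r+3}2$. That binomial coefficient is the codimension of the set of forms of rank at most $2r-2$ in the space of complex quadrics in $x_1,\dots,x_q$. Thus general quadrics $g_1,\dots,g_c$ in these variables generate an ideal of height $q$, and all their non-trivial linear combinations have rank at least $2r-1$.

The polynomials $g_j+x_j^3$ have finitely many common zeros in $\mathbb C^c$, as their forms of top degree are a regular sequence. Therefore
\[
R:=\mathbb C[[x_1,\dots,x_c]]/(g_1+x_1^3,\dots,g_c+x_c^3)
\]
is an artinian c.i.\ ring with $n(R)=n$. By Theorem \ref{thm:attained} it has modules of granularity $n-1$. By Proposition \ref{prop:rank}, every $R$-module of complexity at most $r$ has an eventually polynomial Betti sequence.
\end{Example}

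\end{document}
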